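# Sharp pointwise estimates for the bipolar compressible Navier–Stokes–Poisson system in all dimensions $d\ge2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small perturbations of a constant state of the bipolar Navier–Stokes–Poisson system in $\mathbb R^d$, with arbitrary charges, pressures and viscosities, and prove pointwise estimates for every $d\ge2$. This answers the question on even dimensions, and on the plane in particular, left open by Wu and Wang. In odd dimensions we improve the generalized Huygens' principle: along rays inside the sound cone the densities decay like $t^{-3d/2}$. Explicit limits along these rays show that the bounds are sharp there. The proof uses a scaling vector field in which the time derivative is replaced by a difference over one plasma period. The $L^p$-decay rates of the densities follow, including $p=1$.

## 1. Introduction

The bipolar Navier–Stokes–Poisson system (BNSP) describes two oppositely charged viscous fluids moving in the electric field that they generate. In $\mathbb R^d$, $d\ge2$, it reads
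$$
\begin{cases}
\partial_t\rho_i+\operatorname{div}J_i=0,\\
\partial_tJ_i+\operatorname{div}\dfrac{J_i\otimes J_i}{\rho_i}+\nabla P_i(\rho_i)=\mathcal A_i\dfrac{J_i}{\rho_i}+Z_i\rho_i\nabla\phi,\qquad i=1,2,\\
\Delta\phi=Z_1\rho_1+Z_2\rho_2,\qquad \nabla\phi\in L^2 .
\end{cases}\tag{1.1}
$$
Here $Z_1>0>Z_2$ and $\mathcal A_i=\mu_i\Delta+\mu_i'\nabla\operatorname{div}$, with $\mu_i>0$ and $\mu_i+\mu_i'>0$. The data $(\rho_{i,0},J_{i,0})$ are close to $(\bar\rho_i,0)$, where $\bar\rho_i>0$ and $Z_1\bar\rho_1+Z_2\bar\rho_2=0$. The pressures are smooth, and $c_i^2:=P_i'(\bar\rho_i)>0$.

We first recall earlier work. For the compressible Navier–Stokes system, Hoff and Zumbrun [3, 4] described the multi-dimensional diffusion waves. Liu and Wang [10] proved the generalized Huygens' principle in odd dimensions; see also [2, 9]. Even dimensions were studied in [13, 16]. In the unipolar Navier–Stokes–Poisson system the electric field suppresses the sound wave [12].

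For BNSP in $\mathbb R^3$, $L^2$-decay rates were obtained in [8, 1]. Wu and Wang [14] gave the first pointwise estimates, for $Z_1=-Z_2=1$, equal viscosities and $c_1=c_2=c$. Their bound for the total density perturbation is
$$
(1+t)^{-2}\Big\{\Big(1+\frac{(|x|-ct)^2}{1+t}\Big)^{-\frac32+}+\Big(1+\frac{|x|^2}{1+t}\Big)^{-\frac32+}\Big\},\tag{1.2}
$$
where $+$ denotes an arbitrarily small loss. In [15] they allowed unequal viscosities and obtained the exponent $\frac32$, still for $d=3$ and equal sound speeds. Even dimensions, above all $d=2$, are posed as a problem in [14, Remark 1.3]. The linearized planar system is considered in [17].

Our aim is to treat all dimensions and all parameters, and to find the true size of the solution behind the sound front. There are two obstacles.

- The product of the total density and the field is a source that is not a divergence. In the plane its natural $L^1$ bound, $t^{-1}$, is not integrable.
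- Estimating the convolution of two sound waves by absolute values loses the cancellation that determines the wake in odd dimensions.

We therefore use the vector field method of Klainerman [6]. The usual field $t\partial_t+x\cdot\nabla$ is not suitable, because the solution oscillates at the plasma frequency and its harmonics. We replace $\partial_t$ by the difference quotient over one plasma period, which annihilates all these oscillations at once. An integration by parts in frequency, modelled on the identities of Klainerman and Sideris [7], then turns $L^1$ bounds for the sources into sharp pointwise bounds. These show that density and field are concentrated in different regions, which closes the argument in the plane. From [14] we take the sum and difference variables and the divergence form of the total electric force.

Throughout, $A\lesssim A'$ means $A\le CA'$, and $\theta$ denotes small positive constants. Set
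$$
\nu_i=\frac{\mu_i+\mu_i'}{\bar\rho_i},\qquad c^2=\frac{\bar\rho_1c_1^2+\bar\rho_2c_2^2}{\bar\rho_1+\bar\rho_2},\qquad \omega^2=Z_1^2\bar\rho_1+Z_2^2\bar\rho_2 .
$$
Let $\gamma=0$ if $c_1=c_2$ and $\nu_1=\nu_2$, and $\gamma=1$ otherwise. With $n_i=\rho_i-\bar\rho_i$, the unknown is $U=(n,q,m,w,E)$, where
$$
n=n_1+n_2,\quad q=Z_1n_1+Z_2n_2,\quad m=J_1+J_2,\quad w=Z_1J_1+Z_2J_2,\quad E=\nabla\phi .
$$
We assume, for some $r_0>d$ and some vector field $\mathbf p$, that
$$
q_0=\operatorname{div}\mathbf p,\qquad |\partial^\alpha(n_{1,0},n_{2,0},J_{1,0},J_{2,0},\mathbf p)|\le\varepsilon(1+|x|)^{-r_0-|\alpha|}\quad(|\alpha|\le K).\tag{1.3}
$$

**Theorem 1.1 (Existence).** *Let $d\ge2$. There are $K=K(d)$ and $\varepsilon_*>0$ such that, if (1.3) holds with $\varepsilon\le\varepsilon_*$, then (1.1) has a unique global solution with $U\in C([0,\infty);H^{d+2})$. It satisfies $\|U\|_{L^2}\lesssim\varepsilon(1+t)^{-d/4}$ and $\|U\|_{L^\infty}\lesssim\varepsilon(1+t)^{-d/2}$.*

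Fix $N\ge2d$ and $0<\sigma\le\min\{r_0-d,d/2\}$, with $\sigma<1$ if $d=2$. Write $\Lambda=(1+t)^{1/2}$ and $a=\big||x|-ct\big|$, and define
$$
\begin{aligned}
D&=(\Lambda+|x|)^{-d}, &H&=(1+t+|x|)^{-\frac{d-1}2}(\Lambda+a)^{-\frac{d+1}2},\\
H_N&=(1+t)^{-\frac{3d-1}4}\Big(1+\frac{a^2}{1+t}\Big)^{-N}, &W&=(\Lambda+a)^{-\sigma}H+(1+t+|x|)^{-\frac d2}D,
\end{aligned}
$$
$$
B=(1+t)^{-\frac{d+1}2}\Big(1+\frac{|x|^2}{1+t}\Big)^{-N}+(\Lambda+|x|)^{-\min\{d+1+\sigma,\,3d/2\}} .
$$
We call $(x,t)$ *lacunary* if $d$ is odd or $|x|\ge ct$. The sound profile is
$$
\mathcal H=H_N+W\ \text{ at lacunary points},\qquad \mathcal H=H\ \text{ elsewhere}.
$$

**Theorem 1.2 (Pointwise estimates).** *The solution of Theorem 1.1 satisfies*
$$
\begin{aligned}
|n|&\lesssim\varepsilon\big(\mathcal H+\gamma\Lambda^{-2}B\big), & |q|&\lesssim\varepsilon\big(B+\gamma\Lambda^{-2}\mathcal H\big),\\
|m|&\lesssim\varepsilon\big(D+\mathcal H\big), & |w|&\lesssim\varepsilon\big(D+\gamma\Lambda^{-2}\mathcal H\big),\\
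|\nabla\phi|&\lesssim\varepsilon\big(D+\gamma\Lambda^{-1}\mathcal H\big).
\end{aligned}
$$

Let $\mathfrak n=\int n_0\,dx$ and $\mathfrak m=\int m_0\,dx$.

**Theorem 1.3 (Optimality).** *The limits in (i) and (ii) hold as $t\to\infty$, locally uniformly in $0<|x|<c$.*

*(i) If $d$ is even, then for a constant $k_d\neq0$,*
$$
t^dn(tx,t)\to k_d\,\frac{c^2\mathfrak n+\mathfrak m\cdot x}{(c^2-|x|^2)^{(d+1)/2}} .
$$

*(ii) If $d$ is odd, $r_0>3d/2$, $\mathfrak n=0$ and $\mathfrak m=0$, then, with $r=|x|$,*
$$
t^{3d/2}n(tx,t)\to\mathbb A:\nabla^2\varphi,\qquad \varphi=\frac1{4\pi c^2}\Big(-\frac{1}{2\pi r}\partial_r\Big)^{\frac{d-3}2}\frac{(1-r/c)^{-d/2}}{r}.
$$
*Here $\mathbb A$ is a constant symmetric matrix. If $|\int J_{1,0}|>C\varepsilon^2$, it is positive definite and not a multiple of $I$. The limit then blows up exactly like $(c-r)^{-d-1/2}$ as $r\to c$, and like $r^{-d}$ in almost every direction as $r\to0$.*

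*(iii) If $(\mathfrak n,\mathfrak m)\ne0$, then $\liminf t^{(3d-1)/4}\sup_{a\le C\Lambda}|n|>0$ for some $C$. If $\mathfrak m\neq0$, then $\liminf t^{d/2}\sup_{|x|\le\Lambda}|m|>0$.*

**Remark 1.1.** For $d=2$ and all parameters, Theorem 1.2 gives
$$
|n|\lesssim\varepsilon(1+t+|x|)^{-1/2}(\Lambda+a)^{-3/2}.
$$
This is $t^{-5/4}$ on the front and $t^{-2}$ along interior rays. Both rates are attained.

**Remark 1.2.** Let $d=3$. If $\gamma=0$ and $r_0\ge7/2$, we recover the bounds of [14] without loss in the exponents. If $r_0\ge9/2$, then for all parameters (1.2) improves to
$$
|n|\lesssim\varepsilon(1+t)^{-2}\Big(1+\frac{(|x|-ct)^2}{1+t}\Big)^{-\frac52}+\varepsilon(1+t)^{-3}\Big(1+\frac{|x|^2}{1+t}\Big)^{-\frac32}.
$$
Along interior rays this is $t^{-9/2}$, against $t^{-7/2+}$ in (1.2). By Theorem 1.3(ii), the exponent $\frac52$ cannot be raised. More generally, for odd $d$ and $\sigma=d/2$, the two singularities in (ii) are those of the two terms of $W$.

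**Remark 1.3.** The first condition in (1.3) holds with $\mathbf p=\nabla\phi_0$ when the field is localized, as in [14]. It also holds for every Schwartz charge of integral zero. By Gauss' law, zero total charge is necessary for $|\nabla\phi|\lesssim D$.

**Remark 1.4.** We require more derivatives of the data than [14, 15], and each must decay one power faster. We have not optimized $K$. We do not claim that the last term of $B$ is optimal, or that $W$ is optimal outside the cone.

We have $\mathcal H\lesssim H$ everywhere, and $\mathcal H\lesssim|x|^{-d-\sigma}$ for $|x|\ge2c(1+t)$. Integration gives the following rates.

**Corollary 1.4.** *Let $1\le p\le\infty$, $\alpha_p=\frac{3d-1}4-\frac{2d-1}{2p}$ and $\beta_p=\frac12+\frac d2(1-\frac1p)$. Then*
$$
\|n\|_{L^p}\lesssim\varepsilon(1+t)^{-\alpha_p}+\gamma\varepsilon(1+t)^{-1-\beta_p},\qquad \|q\|_{L^p}\lesssim\varepsilon(1+t)^{-\beta_p}+\gamma\varepsilon(1+t)^{-1-\alpha_p}.
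$$

Section 2 reformulates the problem and introduces the vector fields. Section 3 describes the Green's function, and Section 4 estimates Duhamel integrals. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6. Auxiliary inequalities are collected in the Appendix.

## 2. Reformulation of the problem

### 2.1. The system for $U$

We identify symbols with Fourier multipliers, and put $\mathcal Q=\xi\xi^T/|\xi|^2$ and $\mathcal P=I-\mathcal Q$. The letter $h$ denotes any smooth function of $U$ with $h(0)=0$ and $h'(0)=0$. Let $\mathsf T=\begin{pmatrix}1&1\\Z_1&Z_2\end{pmatrix}$. We use the identities
$$
qE=\operatorname{div}\big(E\otimes E-\tfrac12|E|^2I\big),\qquad Z_1^2n_1+Z_2^2n_2=(Z_1+Z_2)q-Z_1Z_2n .
$$
They turn (1.1) into
$$
\begin{gathered}
n_t+\operatorname{div}m=0,\qquad E_t+\mathcal Qw=0,\qquad q=\operatorname{div}E,\\
\partial_t\binom mw+\mathsf T\operatorname{diag}(c_i^2)\mathsf T^{-1}\binom{\nabla n}{\nabla q}-\mathsf T\operatorname{diag}\Big(\frac{\mathcal A_i}{\bar\rho_i}\Big)\mathsf T^{-1}\binom mw-\binom0{\omega^2E}=\binom{\operatorname{div}\Pi+\partial^2h}{\partial h+\partial^2h+f}.
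\end{gathered}\tag{2.1}
$$
Here $\partial^jh$ stands for a finite sum of $j$-th derivatives of terms $h(U)$, and
$$
f=-Z_1Z_2\,nE,\qquad \Pi=E\otimes E-\tfrac12|E|^2I-\sum_i\Big[\frac{J_i\otimes J_i}{\rho_i}+\big(P_i(\rho_i)-P_i(\bar\rho_i)-c_i^2n_i\big)I\Big].
$$
Both $f$ and $\Pi$ are of the form $h(U)$.

We regard $V_0=(n_0,m_0,\mathbf p,w_0)$ as the data, with $E(0)=\mathcal Q\mathbf p$. Let $G$ be the Green's function of the linear part, and let $F$ be the source in (2.1). Then
$$
U=G(t)V_0+G\star F,\qquad (G\star F)(t)=\int_0^tG(t-s)F(s)\,ds .\tag{2.2}
$$

### 2.2. Vector fields

Solutions, sources and kernels are extended by zero to $t<0$, where we set $\Lambda=1$. With the plasma period $T_0=2\pi/\omega$, define
$$
\tau v(t)=v(t-T_0),\qquad \delta=\frac{1-\tau}{T_0},\qquad S=\Lambda^2\delta+x\cdot\nabla,\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i .
$$
These operators act componentwise. Let $\mathcal D_k$ be the span of the operators
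$$
\varkappa(t)\,\tau^l\partial_x^\alpha\delta^b\Omega^\beta S^j,\qquad |\alpha|+b+|\beta|+2j\le k,\qquad |\delta^i\varkappa|\lesssim\Lambda^{|\alpha|+b-2i}\ \ (i\ge0).
$$
Thus $S$ has weight two. Put
$$
|v|_k=\sum_{|\alpha|+b+|\beta|+2j\le k}\Lambda^{|\alpha|+b}|\partial_x^\alpha\delta^b\Omega^\beta S^jv|,\qquad \|v\|_{k,p}=\big\||v|_k\big\|_{L^p_x}.
$$
On the right side of an inequality, $|v|_k$ denotes its maximum over finitely many shifts $\tau^l$. This is harmless, because all our majorants change by a bounded factor under a bounded shift of time. For the data we write
$$
\|V_0\|_k=\sum_{|\alpha|+|\beta|+j\le k}\|\partial^\alpha\Omega^\beta(x\cdot\nabla)^jV_0\|_{L^1}.
$$
By (1.3), $\|V_0\|_K\lesssim\varepsilon$.

**Lemma 2.1.** *We have $\mathcal D_j\mathcal D_k\subset\mathcal D_{j+k}$, $x\cdot\nabla\in\Lambda\mathcal D_2$, and $|vv'|_k\lesssim\sum_j|v|_j|v'|_{k-j}$. If $|U|_{[k/2]}$ is small, then $|h(U)|_k\lesssim|U|_{[k/2]}|U|_k$.*

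*Proof.* The first claim follows from the usual commutators of $\partial$ and $\Omega$, together with
$$
[S,\partial]=-\partial,\quad [S,\delta]=-\tau\delta,\quad [S,\tau]=T_0\tau\delta,\quad [\delta,\varkappa]=(\delta\varkappa)\tau,\quad [S,\varkappa]=\Lambda^2(\delta\varkappa)\tau .
$$
The second is the identity $x\cdot\nabla=S-\Lambda(\Lambda\delta)$. Next,
$$
\delta(vv')=(\delta v)v'+(\tau v)\delta v',\qquad S(vv')=(Sv)v'+vSv'-T_0(\Lambda\delta v)(\Lambda\delta v').
$$
For smooth $g$, Taylor's formula gives
$$
\delta g(v)=g_1(v,\tau v)\,\delta v,\qquad Sg(v)=g'(v)Sv+g_2(v,\tau v)(\Lambda\delta v,\Lambda\delta v),
$$
with $g_1,g_2$ smooth. None of these rules increases the total weight. Write $h(U)=\sum U_iU_jg_{ij}(U)$ and apply them repeatedly. Each resulting product has at least two factors, and at most one factor has weight above $k/2$. ∎

## 3. Green's function of the linearized system

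Let $\chi(\xi)$ be a radial cut-off, equal to $1$ for $|\xi|\le\epsilon_0$ and supported in $|\xi|<2\epsilon_0$, where $\epsilon_0$ is small. Let $\Sigma^\kappa$ be the class of symbols supported in $|\xi|\le 2\epsilon_0$ with $|\partial^\beta b|\lesssim|\xi|^{\kappa-|\beta|}$ for all $\beta$. We write $z=|\xi|^2$. In this section $O(z^j)$ means $z^j$ times an analytic function of $z$.

### 3.1. Long waves

We shall find three kinds of eigenvalues $\lambda(\xi)$:
$$
\text{acoustic: }-\alpha(z)\pm i|\xi|\beta(z),\qquad \text{plasma: }\lambda_\pm(z),\qquad \text{shear: }-\mu_iz/\bar\rho_i .
$$
Here $\alpha,\beta,\lambda_\pm$ are analytic, $\beta(0)=c$ and $\lambda_\pm(0)=\pm i\omega$. Each eigenvalue satisfies
$$
\operatorname{Re}\lambda\le-\theta|\xi|^2,\qquad \chi\cdot(\lambda-i\omega_*-ic_*|\xi|)\in\Sigma^2,\qquad \omega_*\in\{0,\pm\omega\},\tag{3.1}
$$
where $c_*=\pm c$ for the acoustic eigenvalues and $c_*=0$ for the others. Put
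$$
\mathsf C_t=e^{-t\alpha}\cos(t|\xi|\beta),\qquad \mathsf S_t=e^{-t\alpha}\frac{\sin(t|\xi|\beta)}{|\xi|\beta}.
$$
A term $be^{t\lambda}$ with $b\in\Sigma^\kappa$ has *order* $\kappa$. The terms $b_1\mathsf C_t+b_2\mathsf S_t$ and $b_1e^{t\lambda_\pm}$ are called *regular* of order $\kappa$ if $b_1\in\Sigma^\kappa\cap C^\infty(\mathbb R^d)$ and $b_2\in\Sigma^{\kappa+1}\cap C^\infty(\mathbb R^d)$.

**Lemma 3.1.** *The matrix $\chi\hat G$ is the sum of an acoustic, a plasma and a shear part. Their rows have at least the following orders, and the starred entries vanish if $\gamma=0$.*

| row | $n$ | $q$ | $m$ | $w$ | $E$ |
|---|---|---|---|---|---|
| acoustic | $0$ | $2^*$ | $0$ | $2^*$ | $1^*$ |
| plasma | $3^*$ | $1$ | $2^*$ | $0$ | $0$ |
| shear | – | – | $0$ | $0$ | – |

*Moreover:*

*(a) In the columns of $\mathbf p$ and $w_0$, the acoustic orders are higher by two.*

*(b) The acoustic part is regular, except for a term $\chi\mathcal Q\mathsf C_t$ in the entry $(m,m_0)$. The plasma part is regular in the rows $n$ and $q$.*

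*(c) Up to regular terms of order one, the acoustic part of $\hat n$ is $\chi(\mathsf C_t\hat n_0-\mathsf S_t\,i\xi\cdot\hat m_0)$.*

*Proof.* The fields $\mathcal PJ_i$ solve heat equations. They give the shear part.

Let $(c_{ij})=\mathsf T\operatorname{diag}(c_i^2)\mathsf T^{-1}$ and $(\nu_{ij})=\mathsf T\operatorname{diag}(\nu_i)\mathsf T^{-1}$. Their diagonal entries are convex combinations of the $c_i^2$ and of the $\nu_i$ respectively, and $c_{11}=c^2$. Their other entries vanish if $\gamma=0$. The vector $Y=(-i\xi\hat n/z,\ \mathcal Q\hat m,\ \hat E,\ \mathcal Q\hat w)$ solves $Y'=\mathsf B(z)Y$, where
$$
\mathsf B(z)=\begin{pmatrix}0&-1&0&0\\c^2z&-\nu_{11}z&c_{12}z&-\nu_{12}z\\0&0&0&-1\\c_{21}z&-\nu_{21}z&\omega^2+c_{22}z&-\nu_{22}z\end{pmatrix}.
$$
The matrix $\mathsf B(0)$ is block diagonal, with spectra $\{0\}$ and $\{\pm i\omega\}$. So the three Riesz projections are analytic in $z$ and differ by $O(z)$ from those of $\mathsf B(0)$. They are block diagonal if $\gamma=0$.

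On the range of the projection near $0$ we have $(Y_3,Y_4)=O(z)(Y_1,Y_2)$. Hence $(Y_1,Y_2)$ evolves by the real matrix
$$
\mathsf B_0=\begin{pmatrix}0&-1\\c^2z+O(z^2)&-\nu_{11}z+O(z^2)\end{pmatrix}.
$$
Its eigenvalues are the acoustic ones, with $\alpha=\nu_{11}z/2+O(z^2)$. Therefore
$$
e^{t\mathsf B_0}=\mathsf C_tI+\mathsf S_t(\mathsf B_0+\alpha I)=\begin{pmatrix}\mathsf C_t+O(z)\mathsf S_t&-\mathsf S_t\\O(z)\mathsf S_t&\mathsf C_t+O(z)\mathsf S_t\end{pmatrix}.
$$
This matrix acts on $(Y_1,Y_2)(0)+O(z)Y(0)$. Note that $zY(0)$ and $\xi\cdot Y(0)$ are obtained from $\hat V_0$ by polynomial symbols.

The rows $n=i\xi\cdot Y_1$ and $m=Y_2$ can now be read off. The other rows follow from $E=O(z)Y_1+O(z)Y_2$, $q=i\xi\cdot E$ and $w=-\partial_tE$. Here $\partial_t$ preserves regularity and raises the order by one, since
$$
\partial_t\mathsf C_t=-\alpha\mathsf C_t-z\beta^2\mathsf S_t,\qquad \partial_t\mathsf S_t=\mathsf C_t-\alpha\mathsf S_t .
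$$

The plasma eigenvalues solve $\lambda^2+\nu_{22}z\lambda+\omega^2+c_{22}z=O(z^2)$, which gives (3.1). For their eigenvectors, $(Y_1,Y_2)=O(z)Y_3$ and $Y_4=-\lambda_\pm Y_3$. Their projections act on $(Y_1,Y_2)(0)$ with a factor $O(z)$. So $E$ and $w$ have order $0$, $m$ has order $2$, $q$ is regular of order $1$, and $n=O(z)q$. ∎

The next lemma is the strong Huygens' principle for regular terms. The treatment of $\mathcal Q$ follows [4].

**Lemma 3.2.** *Let $g$ be regular of order $\kappa$, and let $N'$ be arbitrary.*

*(a) In the plasma case, $|\check g|\lesssim\Lambda^{-d-\kappa}(1+|x|/\Lambda)^{-N'}$.*

*(b) In the acoustic case, $|\check g|\lesssim\Lambda^{-\kappa}H_{N'}$ at lacunary points.*

*(c) If $b\in\Sigma^\kappa\cap C^\infty$, the kernel of $b\mathcal Q\mathsf C_t$ is $\lesssim\Lambda^{-\kappa}\big(H_{N'}+(1+t+|x|)^{-d}\big)$ at lacunary points.*

*Proof.* In (a), the function $\Lambda^\kappa g(\xi/\Lambda,t)$ is bounded in the Schwartz class $\mathcal S$, uniformly in $t$.

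For (b), write $\beta=c+O(z)$ and use the addition formulas. The functions $\cos\sqrt u$ and $\sin\sqrt u/\sqrt u$ have bounded derivatives on $u\ge0$. Hence
$$
g=\cos(ct|\xi|)\,g_1+\frac{\sin(ct|\xi|)}{|\xi|}\,g_2,
$$
with $\Lambda^\kappa g_1(\xi/\Lambda)$ and $\Lambda^{\kappa+1}g_2(\xi/\Lambda)$ bounded in $\mathcal S$. After rescaling, with $T=ct/\Lambda$, it suffices to show for $v\in\mathcal S$ that
$$
|\cos(T|\xi|)v|+\Big|\frac{\sin (T|\xi|)}{|\xi|}v\Big|\lesssim\langle T\rangle^{-\frac{d-1}2}\langle|x|-T\rangle^{-N'}\qquad(d\text{ odd or }|x|\ge T).\tag{3.2}
$$
For odd $d$, Kirchhoff's formula expresses the left side through means of derivatives of $v$ over $|y-x|=T$, with coefficients $O(\langle T\rangle^{(d-1)/2})$. These means are $O(\langle T\rangle^{1-d}\langle|x|-T\rangle^{-N'})$.

For even $d$, apply the odd case to $v(x)e^{-y^2}$ in $\mathbb R^{d+1}$ and integrate in $y$. If $|x|\ge T$, this costs a factor $\langle x\rangle^{1/2}\lesssim\langle T\rangle^{1/2}\langle|x|-T\rangle^{1/2}$. This proves (3.2).

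In (c), the corresponding $g_2$ contains the factor $z$, so only $\mathcal Q\cos(T|\xi|)v$ is new. Its $T$-derivative is $\nabla^2\frac{\sin (T|\xi|)}{|\xi|}v$, to which (3.2) applies. If $|x|\le T$, integrate this derivative from $T=\infty$, where the function tends to $0$. If $|x|\ge T$, integrate from $T=0$ and use $|\mathcal Qv|\lesssim\langle x\rangle^{-d}$. ∎

### 3.2. Short waves

**Lemma 3.3.** *For $|\xi|\ge\epsilon_0$, we have $|\partial_\xi^\beta\hat G|\lesssim\langle\xi\rangle^{|\beta|+1}e^{-\theta t}$.*

*Proof.* We use a compensating functional, as in [5]. Put $y_i=\xi\cdot\hat J_i/|\xi|$ and
$$
\mathcal L=\sum_i\frac{c_i^2|\hat n_i|^2+|y_i|^2}{\bar\rho_i}+|\hat E|^2,\qquad \mathcal L_1=\sum_i\frac{\operatorname{Re}(i\hat n_i\bar y_i)}{\bar\rho_i|\xi|}.
$$
The linearized equations give
$$
\mathcal L'=-2|\xi|^2\sum_i\frac{\nu_i|y_i|^2}{\bar\rho_i},\qquad \mathcal L_1'=\sum_i\frac{|y_i|^2-c_i^2|\hat n_i|^2-\nu_i|\xi|\operatorname{Re}(i\hat n_i\bar y_i)}{\bar\rho_i}-|\hat E|^2 .
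$$
So for small $\theta$ the functional $\mathcal L+\theta\mathcal L_1\sim\mathcal L$ decays exponentially, uniformly in $|\xi|\ge\epsilon_0$. So does the shear part.

The $\xi$-derivatives of the generator acting on $(\hat n_i,\hat J_i)$ are $O(\langle\xi\rangle)$. Duhamel's formula therefore gives the bounds for the derivatives. The additional factor $\langle\xi\rangle$ comes from $q_0=\operatorname{div}\mathbf p$. ∎

## 4. Estimates for Duhamel integrals

Fix one eigenvalue $\lambda$. A *short-time kernel* of order $\kappa$ is a function $g^0(\xi,t)$ that is supported in $0\le t\le C$ and bounded in $\Sigma^\kappa$. Let $\mathcal G^\kappa$ consist of the finite sums
$$
g=\mathbf 1_{t\ge0}\,e^{t\lambda}\sum_lt^lb_l(\xi)+g^0,\qquad b_l\in\Sigma^{\kappa+2l}.
$$
Such kernels satisfy $|g|\lesssim|\xi|^\kappa e^{-\theta t|\xi|^2}$. Put $\mathcal R=\xi\cdot\nabla_\xi-ic_*t|\xi|$. By (3.1), the operators $\mathcal R$, $\Omega$ and $t|\xi|^2$ preserve $\mathcal G^\kappa$.

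The choice of $T_0$ enters at one point. Since $e^{-i\omega_*T_0}=1$, the symbol $(1-e^{-T_0\lambda})/T_0-ic_*|\xi|$ has order two. Hence, for $g\in\mathcal G^\kappa$,
$$
(\delta-ic_*|\xi|)g=|\xi|^2g'+g^0,\qquad g'\in\mathcal G^\kappa,\quad g^0\text{ short-time of order }\kappa .\tag{4.1}
$$
It follows that $\dot S:=t\delta-\xi\cdot\nabla_\xi=t(\delta-ic_*|\xi|)-\mathcal R$ also preserves $\mathcal G^\kappa$.

The operator $\delta$ commutes with $\star$, and $\delta(\Lambda^2F)=\Lambda^2\delta F+\tau F$. Writing $1+t=(t-s)+(1+s)$, we obtain
$$
S(g\star F)=(\dot Sg)\star F+g\star(S+\tau)F,\qquad \Omega(g\star F)=(\Omega g)\star F+g\star\Omega F.\tag{4.2}
$$
Similarly, $S(gV_0)=((\dot S+\delta)g)V_0+g(x\cdot\nabla V_0)$.

**Lemma 4.1.** *Let $g\in\mathcal G^\kappa$ with $\kappa\ge0$, and fix $t$. Each term of $|g\star F|_k(t)$ is bounded by a finite sum of terms of two types:*

- *(I) $\Lambda(t)^j|g'\star F'|$, where $g'\in\mathcal G^{\kappa+j}$, $t\geq C$, and $F'$ is supported in $s\le t/2$;*
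- *(II) $|g'\star F'|$, where $g'\in\mathcal G^\kappa$ and $F'$ is supported in $s\ge t/4-C$.*

*Here $F'=\Gamma F$, with $\Gamma\in\mathcal D_k$ bounded uniformly in $t$. Consequently,*
$$
\|g\star F\|_{k,2}\lesssim\Lambda^{-\frac d2}\int_0^{t/2}\|F\|_{k,1}\,ds+\int_{t/4-C}^t\|F\|_{k,2}\,ds,\qquad \|gV_0\|_{k,2}\lesssim\Lambda^{-\frac d2}\|V_0\|_k .\tag{4.3}
$$

*Proof.* Distribute $\Omega^\beta S^i$ by (4.2). It remains to place $\Lambda(t)^j\partial^\alpha\delta^b$, where $j=|\alpha|+b$. For bounded $t$, put it on the source.

For large $t$, split the source by a smooth function of $s/t$ into a piece supported in $s\le t/2$ and a piece supported in $s\ge t/4$. On the late piece $\Lambda(s)\sim\Lambda(t)$, and we put the operator on the source. On the early piece we put it on the kernel. By (4.1), each factor $\partial$ or $\delta$ raises the order by one, up to a short-time kernel that does not meet the source.

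Plancherel's theorem now gives (4.3). ∎

The next proposition is the main linear estimate. Set $a_*=\big||x|-|c_*|t\big|$ and
$$
\Phi_\kappa=(\Lambda+a_*)^{-\kappa}H\ \ (c_*\ne0),\qquad \Phi_\kappa=(\Lambda+a_*)^{-\kappa}D\ \ (c_*=0).
$$

**Proposition 4.2.** *There is $\ell=\ell(d)\ge10d$ with the following property. For $0\le\kappa\le6$, $g\in\mathcal G^\kappa$ and every $k$, we have $|gV_0|_k\lesssim\Phi_\kappa\|V_0\|_{k+\ell}$ and*
$$
|g\star F|_k\lesssim\Phi_\kappa\int_0^t\|F\|_{k+\ell,1}\,ds+\frac{1+t}{\Lambda+a_*}\int_{t-C}^t\!\int\frac{|F|_{k+\ell}(y,s)}{(\Lambda+|x-y|)^{d+\kappa-1}}\,dy\,ds .\tag{4.4}
$$
*The last term may be replaced by*
$$
\Lambda^{2-\kappa}\,\Theta\sup_{t-C\le s\le t}\|F(s)\|_{k+\ell,1},\qquad \Theta=(\Lambda+a_*)^{-1}(\Lambda+|x|)^{1-d},\tag{4.5}
$$
*with an extra factor $\log(2+t)$ if $\kappa=0$.*

*Proof.* We first take $k=0$. Let $v=g\star F$ and $M=2d+8$. Decompose $\hat v$ dyadically. A *bump* is a function $b$ supported in $|\xi|\sim\varrho$ with $|\partial^\beta b|\lesssim\varrho^{-|\beta|}$. It may depend on $(x,t)$. We estimate $I[b,\hat v]=\int e^{ix\cdot\xi}b\,\hat v\,d\xi$.

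*Step 1: a basic bound.* We have
$$
e^{-\theta(t-s)|\xi|^2}\langle\Lambda(s)\xi\rangle^{-2M}\lesssim\langle\Lambda(t)\xi\rangle^{-2M},\qquad (1-\Lambda^2\Delta)^M\in\mathcal D_{2M}.
$$
Therefore
$$
|\Omega^\beta\hat v|\lesssim|\xi|^\kappa\langle\Lambda\xi\rangle^{-2M}\int_0^t\|F\|_{|\beta|+2M,1}\,ds .\tag{4.6}
$$
Stationary phase on the spheres $|\xi|=\text{const}$ requires only angular derivatives. It gives
$$
|I[b,\hat v]|\lesssim\varrho^{d+\kappa}(1+\varrho|x|)^{-\frac{d-1}2}\langle\Lambda\varrho\rangle^{-2M}\int_0^t\|F\|_{2d+2M,1}\,ds .\tag{4.7}
$$

*Step 2: integration by parts.* Suppose that $a_*\ge\Lambda$ and $\varrho a_*\ge1$. The phase $\vartheta=x\cdot\xi+c_*t|\xi|$ satisfies
$$
\Big(x-c_*t\frac\xi{|\xi|}\Big)\cdot\nabla_\xi e^{i\vartheta}=i(|x|^2-c_*^2t^2)\,e^{i\vartheta}.
$$
Write $\hat v=e^{ic_*t|\xi|}u$, integrate by parts, and use $|\xi|^2\partial_j=\xi_j\,\xi\cdot\nabla+\sum_i\xi_i\Omega_{ij}$. With new bumps, this gives
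$$
I[b,\hat v]=(\varrho a_*)^{-1}\Big(I[b_0,\hat v]+I[b_1,\mathcal R\hat v]+\sum I[b_{ij},\Omega_{ij}\hat v]\Big).\tag{4.8}
$$
The definition of $S$ shows that
$$
(\xi\cdot\nabla_\xi-ic_*s|\xi|)\hat F=-\widehat{(S+d+\tau)F}+ic_*|\xi|\hat F+(\delta-ic_*|\xi|)(\Lambda^2\hat F).
$$
Move the last operator onto $g$ and apply (4.1):
$$
\mathcal R\hat v=(\mathcal Rg+ic_*|\xi|g)\star\hat F-g\star\widehat{(S+d+\tau)F}-g'\star\widehat{\Lambda^2\Delta F}+g^0\star(\Lambda^2\hat F).\tag{4.9}
$$
So $\mathcal R\hat v$ and $\Omega\hat v$ are sums of terms of the original form, with sources in $\mathcal D_2F$. The only exception is the last term of (4.9), which we call a boundary term.

Repeat (4.8) $M$ times, leaving the boundary terms alone. The remaining terms satisfy (4.7) with an extra factor $(\varrho a_*)^{-M}$, at the cost of $2M$ in the weight.

Each boundary term carries at least one factor $(\varrho a_*)^{-1}$. In it we insert $(1+\Lambda^2|\xi|^2)^{-M}(1-\Lambda^2\Delta)^M$ and use the rapid decay of the kernel of a bump. This bounds it by
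$$
\frac{1+t}{\varrho a_*}\,\varrho^{d+\kappa}\int_{t-C}^t\!\int(1+\varrho\Lambda+\varrho|x-y|)^{-M}|F|_{4M}\,dy\,ds .
$$
Since $d+\kappa-1>0$, the sum over $\varrho$ is bounded by the last term of (4.4).

*Step 3: summation.* If $a_*\le\Lambda$ or $\varrho a_*\le1$, we use (4.7) directly. In every case, the factor multiplying $\int_0^t\|F\|_{2d+4M,1}\,ds$ is at most
$$
C\varrho^{d+\kappa}(1+\varrho|x|)^{-\frac{d-1}2}\big(1+\varrho(\Lambda+a_*)\big)^{-M}.
$$
If $c_*=0$, the sum over $\varrho$ is $\lesssim\Phi_\kappa$. If $c_*\neq0$, the same bound follows from
$$
(1+\varrho|x|)\big(1+\varrho(\Lambda+a)\big)\gtrsim\varrho(1+t+|x|).
$$

For general $k$, use Lemma 4.1. The terms of type (II) have just been treated. For type (I), no boundary term occurs, and
$$
\Lambda^j|\xi|^{\kappa+j}e^{-\theta(t-s)|\xi|^2}\lesssim|\xi|^\kappa e^{-\theta t|\xi|^2/4}
$$
on the support of the source. So (4.6) still holds, with the same $M$, and the loss $\ell$ does not depend on $k$.

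The term $gV_0$ is treated in the same way and has no boundary terms. Finally, (4.5) follows from Lemma 7.1(b), after increasing $\ell$ by $d+2$. ∎

Put $\Psi=D+H$. If $c_*=0$, then $\Theta=D$. If $c_*\ne0$, considering $|x|\le ct/2$ and $|x|\ge ct/2$ separately gives
$$
\Theta\lesssim\min\{\Psi,\ \Lambda^{d-1}H\}.\tag{4.10}
$$

## 5. Pointwise estimates for the nonlinear system

Let $\eta=1/20$ and
$$
\mathcal M(T)=\sup_{0\le t\le T}\Big\{\Lambda^{\frac d2}(1+t)^{-\eta}\|U\|_{4\ell,2}+\Lambda^{\frac d2}\|U\|_{2\ell,2}+\Lambda^d\|U\|_{2\ell,\infty}\Big\}.
$$
We make the ansatz $\mathcal M(T)\le\varepsilon_1$, where $\varepsilon\le\varepsilon_1\ll1$. By Lemma 2.1,
$$
\|h(U)\|_{4\ell,1}\lesssim\varepsilon_1^2(1+t)^{-\frac d2+\eta},\qquad \|h(U)\|_{4\ell,2}\lesssim\varepsilon_1^2(1+t)^{-\frac{3d}4+\eta}.\tag{5.1}
$$

### 5.1. Energy estimates

Let $X$ range over $\partial_j$, $(1+t)^{-2}x\cdot\nabla$ and $(1+t)^{-2}\Omega_{ij}$.

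**Lemma 5.1.** *Fix an integer $s_0\ge d+4$. If $K\ge s_0+2$ and $\varepsilon_1$ is small, then $\sum_{|\alpha|\le s_0}\|X^\alpha U\|_{L^2}\lesssim\varepsilon(1+t)$.*

*Proof.* In terms of $u_i=J_i/\rho_i$, the equations are
$$
\partial_tn_i+u_i\cdot\nabla n_i+\rho_i\operatorname{div}u_i=0,\qquad \partial_tu_i+u_i\cdot\nabla u_i+\frac{P_i'(\rho_i)}{\rho_i}\nabla n_i=\frac{\mathcal A_iu_i}{\rho_i}+Z_iE,
$$
together with $E_t=-\mathcal Q\sum Z_i\rho_iu_i$. Put
$$
\mathcal F=\sum_{|\alpha|\le s_0}\int\Big\{\sum_i\Big(\frac{P_i'(\rho_i)}{\rho_i}|X^\alpha n_i|^2+\rho_i|X^\alpha u_i|^2\Big)+|X^\alpha E|^2\Big\}dx,
$$
and let $\mathcal F_1=\sum_{i,\,|\alpha|\le s_0}\|\nabla X^\alpha u_i\|_{L^2}^2$. The commutator $[X,\mathcal Q]$ is $(1+t)^{-2}$ times a bounded homogeneous multiplier. In particular, $\mathcal F(0)\lesssim\varepsilon^2$.

Since $d\ge2$, the ansatz gives
$$
\|U\|_{L^\infty}+\|XU\|_{L^\infty}+\|\nabla^2U\|_{L^\infty}\lesssim\varepsilon_1(1+t)^{-1}.
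$$
Put $\iota=\varepsilon_1(1+t)^{-1}+(1+t)^{-2}$ and apply $X^\alpha$ to the equations. The terms of $\mathcal F'$ are as follows.

- The commutator with $\partial_t$ is a nonpositive multiple of $(1+t)^{-1}X^\alpha$, so it has a favourable sign.
- The principal transport and pressure terms give $O(\iota\mathcal F)$ after integration by parts.
- The viscous terms give at most $-\theta\mathcal F_1$.
- The electric terms cancel up to $O(\iota\mathcal F)$, because $\mathcal QE=E$.
- By Lemma 7.3, the remaining commutators are $O(\iota\mathcal F^{1/2})$ in $L^2$ in the first equation, and $O(\iota(\mathcal F+\mathcal F_1)^{1/2})$ in the second.

Hence $\mathcal F'\le C\iota\mathcal F$, and $\mathcal F\lesssim\varepsilon^2(1+t)^{C\varepsilon_1}$. Lemma 7.3 transfers this bound to $U$. ∎

**Lemma 5.2.** *For a suitable $K=K(d)$,*
$$
\|U\|_{4\ell,2}\lesssim(\varepsilon+\varepsilon_1^2)\Lambda^{-\frac d2}(1+t)^\eta,\qquad |(1-\chi)U|_{3\ell}\lesssim(\varepsilon+\varepsilon_1^2)(1+t+|x|)^{-2d}.
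$$

*Proof.* For $\chi U$, the first bound follows from (4.3) and (5.1). We absorb the derivatives in $F$ into the kernels, and use $1-\frac{3d}4\le-\frac d4$.

For $(1-\chi)U$, use (4.2), put $\partial^\alpha\delta^b$ on the source, and note that $\Lambda(t)\le\Lambda(s)\Lambda(t-s)$. Lemma 3.3 then gives
$$
\|(1-\chi)U\|_{4\ell,2}\lesssim\varepsilon e^{-\theta t}+\int_0^te^{-\theta(t-s)}\sum\|\Gamma h(U)\|_{H^{8\ell+3}}\,ds,
$$
with finitely many $\Gamma\in\mathcal D_{4\ell}$. Each of $S$, $\Omega$, $\Lambda\partial$, $\Lambda\delta$ is a combination of fields $X$ and shifts, with coefficients $O((1+t)^2)$. So Lemmas 5.1 and 7.3 give
$$
\|\Gamma h(U)\|_{H^{s_0-4\ell}}\lesssim\varepsilon_1^2(1+t)^{8\ell+1}.
$$
The exponent on the right does not depend on $s_0$. Choose $s_0=s_0(d)$ large and interpolate with (5.1). This yields $\|\Gamma h(U)\|_{H^{8\ell+3}}\lesssim\varepsilon_1^2(1+t)^{-d/4}$, which proves the first bound.

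Each term of $|(1-\chi)U|_{3\ell}$ is bounded by a sum of terms $|\chi_1v|$. Here $v\in\mathcal D_{3\ell}U$, and $\chi_1$ is a smooth symbol of order zero vanishing near the origin. Express $|\xi|^{|\beta|}\partial_\xi^\beta$ through $\xi\cdot\nabla_\xi$ and $\Omega$, and use $x\cdot\nabla\in\Lambda\mathcal D_2$. For $|\beta|\le2d$ we obtain
$$
\big\||\xi|^{6d}\partial_\xi^\beta(\chi_1\hat v)\big\|_{L^2}\lesssim\Lambda^{|\beta|-6d}\|U\|_{3\ell+10d,2}\lesssim(\varepsilon+\varepsilon_1^2)\Lambda^{-4d}.
$$
The Cauchy–Schwarz inequality now gives $\langle x\rangle^{2d}|\chi_1v|\lesssim(\varepsilon+\varepsilon_1^2)\Lambda^{-4d}$. ∎

### 5.2. Closing the ansatz

By (2.2) and Lemma 3.1, each component of $\chi U$ is a sum of an acoustic, a plasma and a shear part. Let $v$ be one such part, and let $\kappa$ be its order in the table.

The data enter $v$ through kernels of order $\kappa$. The sources $h(U)$ enter through kernels of order $\kappa+1$, with one exception: $f$ enters the plasma and shear parts with order $\kappa$.

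**Lemma 5.3.** *Let $\eta'\in\{0,\eta\}$ and $j\le3\ell$. Suppose that all sources satisfy $\|h(U)\|_{j+\ell,1}\le A(1+t)^{-d/2+\eta'}$. Put*
$$
\mathcal N=\int_0^t\|f\|_{j+\ell,1}\,ds+(1+t)\log(2+t)\sup_{t-C\le s\le t}\|f\|_{j+\ell,1}.
$$
*Then*
$$
|v|_j\lesssim\begin{cases}(\varepsilon+A)\Lambda^{-\kappa}\min\{\Psi,(1+t)^{\eta'}H\},&v\text{ acoustic},\\(\varepsilon+A+\mathcal N)\Lambda^{-\kappa}D,&\text{otherwise}.\end{cases}
$$

*Proof.* Apply Proposition 4.2. The data contribute $\varepsilon\Phi_\kappa$.

For a kernel of order $\kappa+1$, the first term of (4.4) is at most
$$
CA\,\Phi_0\,\Lambda^{-\kappa-1}(1+t)^{\eta'}\log(2+t)\lesssim A\Lambda^{-\kappa}\Phi_0 .
$$
The term (4.5) is at most $CA\Lambda^{-\kappa}\Theta\Lambda^{1-d}(1+t)^{\eta'}$. Now use (4.10) and $\Lambda^{1-d}(1+t)^{\eta'}\le1$.

In the exceptional case, $f$ contributes $\mathcal N\Lambda^{-\kappa}D$. ∎

*Proof of Theorem 1.1.* First take $j=3\ell$, $\eta'=\eta$ and $A=C\varepsilon_1^2$. By (5.1), $\mathcal N\lesssim\varepsilon_1^2(1+t)^{2\eta}$. The table and Lemma 5.2 give
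$$
|n|_{3\ell}\lesssim\varepsilon_1(1+t)^{2\eta}(H+\Lambda^{-1}D),\qquad |E|_{3\ell}\lesssim\varepsilon_1(1+t)^{2\eta}(D+\Lambda^{-1}H).
$$
Hence $|f|_{3\ell}\lesssim\varepsilon_1^2(1+t)^{4\eta}(DH+\Lambda^{-1}\Psi^2)$. By Lemma 7.2,
$$
\|f\|_{3\ell,1}\lesssim\varepsilon_1^2(1+t)^{-\frac{d+1}2+\frac15}.\tag{5.2}
$$
This is integrable in time, also for $d=2$.

Next take $j=2\ell$. Now $\mathcal N\lesssim\varepsilon_1^2$ by (5.2), so
$$
|U|_{2\ell}\lesssim(\varepsilon+\varepsilon_1^2)\Psi.\tag{5.3}
$$
We have $\|\Psi\|_{L^2}\lesssim\Lambda^{-d/2}$ and $\Psi\lesssim\Lambda^{-d}$. Together with Lemma 5.2, this gives $\mathcal M(T)\le C(\varepsilon+\varepsilon_1^2)$.

Local existence and uniqueness follow from the classical iteration [11, 5], in which $E$ is a term of order zero. We run it in the norm $\mathcal F^{1/2}$, using the linear version of the estimate in Lemma 5.1. For small $\varepsilon$, it gives $\mathcal M(4\ell T_0)\le C\varepsilon$. After that time $\mathcal M$ is continuous, and the solution continues as long as $\mathcal F$ is bounded and $U$ is small in $L^\infty$. Taking $\varepsilon_1$ to be a large multiple of $\varepsilon$, we obtain a global solution with $\mathcal M(\infty)\lesssim\varepsilon$. ∎

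By (5.3), $\|h(U)\|_{2\ell,1}\lesssim\varepsilon^2(1+t)^{-d/2}$. A third application of Lemma 5.3, with $j=\ell$ and $\eta'=0$, gives
$$
|v|_\ell\lesssim\varepsilon\Lambda^{-\kappa}H\quad(v\text{ acoustic}),\qquad |v|_\ell\lesssim\varepsilon\Lambda^{-\kappa}D\quad(\text{otherwise}).\tag{5.4}
$$
Consequently,
$$
|h(U)|_\ell\lesssim\varepsilon^2\Psi^2,\qquad |f|_\ell\lesssim\varepsilon^2(DH+\Lambda^{-1}\Psi^2).\tag{5.5}
$$

### 5.3. Proof of Theorem 1.2

The short waves obey all five bounds by Lemma 5.2. Note that $H\lesssim H_N$ for $a\le\Lambda$, and that $\Lambda^{-1}D\lesssim B$ for $|x|\le\Lambda$. So by (5.4) and the table, it remains to prove the following two estimates when $a_*\ge\Lambda$.

- **(A)** At a lacunary point, an acoustic part satisfies $|v|\lesssim\varepsilon\Lambda^{-\kappa}(H_N+W)$. In the row $m$, an additional term $\varepsilon D$ is allowed.
- **(B)** The plasma parts of $q$ and $n$ satisfy $|v|\lesssim\varepsilon\Lambda^{1-\kappa}B$.

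Fix $(x,t)$ and let $R=a_*/8$. Put $\zeta(y,s)=\zeta_0\big((|y|^2+c^2s^2)/R^2\big)$, where $\zeta_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Then $|\zeta|_\ell\lesssim1$ uniformly in $R$.

We split the data and each source into an *inner* part, multiplied by $\zeta$, and an *outer* part, multiplied by $1-\zeta$. By (1.3), (5.5) and Lemma 7.2,
$$
\begin{gathered}
\|(1-\zeta)V_0\|_\ell\lesssim\varepsilon R^{d-r_0}\lesssim\varepsilon R^{-\sigma},\\
\|(1-\zeta)h(U)\|_{\ell,1}+\Lambda(s)\|(1-\zeta)f\|_{\ell,1}\lesssim\varepsilon^2(1+s+R)^{-d/2}.
\end{gathered}\tag{5.6}
$$

*Inner parts.* On the support of $\zeta$ we have $|y|+cs\le a_*/2$. In case (A), the point $(x-y,t-s)$ is therefore lacunary, and $\big||x-y|-c(t-s)\big|\ge a/2$. In case (B), $|x-y|\ge|x|/2$.

Apply Lemma 3.2 with $N'$ large. Since $a_*\ge\Lambda(t)\ge\Lambda(t-s)$, we may replace $\Lambda(t-s)$ by $\Lambda(t)$ in its rapidly decreasing terms. Also,
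$$
\Lambda^{-1}\int_0^t\|h(U)\|_{L^1}ds+\int_0^t\|f\|_{L^1}ds\lesssim\varepsilon^2 .
$$
So the inner parts contribute $\varepsilon\Lambda^{-\kappa}H_N$ in (A), and $\varepsilon\Lambda^{-d-\kappa}(1+|x|/\Lambda)^{-2N}$ in (B). In the row $m$, Lemma 3.2(c) adds
$$
(1+t+|x|)^{-d}\Big(\varepsilon+\varepsilon^2\int_0^t\Lambda(t-s)^{-1}(1+s)^{-d/2}ds\Big)\lesssim\varepsilon D .
$$

*Outer parts in (A).* The data give $\varepsilon\Phi_\kappa R^{-\sigma}\lesssim\varepsilon\Lambda^{-\kappa}W$. Next,
$$
\int_0^t(1+s+R)^{-d/2}ds\lesssim R^{1-\sigma}.
$$
For $d=2$ this uses $\sigma<1$ and $R\gtrsim\Lambda$. Hence the first term of (4.4) is $\lesssim\varepsilon^2\Phi_{\kappa+1}R^{1-\sigma}\lesssim\varepsilon^2\Lambda^{-\kappa}W$.

For the second term we use Lemma 7.1(a). Let $L(r)=\Lambda+\min\{r,|r-ct|\}$ and $L=L(|x|)$. By (5.5) and Lemma 7.2, the radial majorant $\Upsilon$ of the outer source satisfies
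$$
\Upsilon(r)\lesssim\varepsilon^2L(r)^{-d-1},\qquad \int\Upsilon\,dr\lesssim\varepsilon^2(1+t+|x|)^{-d/2}.
$$
Split the integral at $\big|r-|x|\big|=L/2$, and use $L\Lambda\gtrsim1+t+|x|$:
$$
\int\frac{\Upsilon(r)\,dr}{\Lambda+|r-|x||}\lesssim\varepsilon^2\Big(\frac{\log(2+L/\Lambda)}{L^{d+1}}+\frac{(1+t+|x|)^{-d/2}}L\Big)\lesssim\varepsilon^2\,\frac{(1+t+|x|)^{-d/2}}L .
$$
So the second term of (4.4) is at most
$$
C\varepsilon^2\Lambda^{-\kappa}\,\frac{1+t}{\Lambda+a}\,(\Lambda+|x|)^{1-d}L^{-1}(1+t+|x|)^{-d/2}.
$$
If $|x|\notin[ct/2,2ct]$, then $\Lambda+a\gtrsim1+t$ and $L\sim\Lambda+|x|$. This gives the second term of $W$.

Otherwise $L\sim\Lambda+a\lesssim1+t$, and
$$
(1+t)^{2-\frac{3d}2}(\Lambda+a)^{-2}\lesssim(\Lambda+a)^{-\frac d2}H\le W .
$$
This proves (A).

*Outer parts in (B).* Here $R\sim\Lambda+|x|$ and $\kappa\ge1$. The data give $\varepsilon R^{-d-\kappa-\sigma}$. By (5.6), the first terms of (4.4) are bounded by
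$$
\varepsilon^2R^{-d-\kappa-1}R^{1-\frac d2}\log(2+t)+\varepsilon^2R^{-d-\kappa}R^{\frac{1-d}2}\lesssim\varepsilon^2\Lambda^{1-\kappa}R^{-\frac{3d}2}.
$$
For both kinds of source, (4.5) is bounded by
$$
\varepsilon^2\Lambda^{1-\kappa}D\,(1+t+R)^{-d/2}\lesssim\varepsilon^2\Lambda^{1-\kappa}R^{-3d/2}.
$$
This proves (B), and with it Theorem 1.2. ∎

## 6. Optimality of the estimates

By (5.2), we may define
$$
\mathbf v_1=\int J_{1,0}\,dx+\frac1{Z_1-Z_2}\int_0^\infty\!\!\int f\,dx\,ds,\qquad \mathbf v_2=\mathfrak m-\mathbf v_1,
$$
$$
\mathbf b=\frac12\int\Big(\mathbf p+\frac i\omega w_0\Big)dx+\frac i{2\omega}\int_0^\infty\!\!\int e^{-i\omega s}f\,dx\,ds .
$$
Note that $\mathbf v_1=\int J_{1,0}\,dx+O(\varepsilon^2)$. Put
$$
\hat v_i=e^{-\mu_i|\xi|^2/\bar\rho_i}\mathcal P\mathbf v_i,\qquad \hat{\mathcal E}=e^{\lambda_+'(0)|\xi|^2}\mathcal Q\mathbf b .
$$

**Lemma 6.1.** *The following hold up to errors $o(t^{-d/4})$ in $L^2$.*

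- *The shear part of $J_i$ is $t^{-d/2}v_i(x/\sqrt t)$.*
- *The plasma part of $(E,w)$ is $2t^{-d/2}\operatorname{Re}\big(e^{i\omega t}(1,-i\omega)\mathcal E(x/\sqrt t)\big)$.*
- *The acoustic part of $\hat n$ is $e^{-\nu_{11}t|\xi|^2/2}\big(\mathfrak n\cos (ct|\xi|)-i\xi\cdot\mathfrak m\,\frac{\sin (ct|\xi|)}{c|\xi|}\big)$.*
- *All other parts vanish, except the acoustic part of $m$. That part also vanishes if $\mathfrak n=0$ and $\mathfrak m=0$.*

*Proof.* Evaluate the Fourier transform of (2.2) at $\xi/\sqrt t$. By (4.6), the result is $O(\langle\xi\rangle^{-d})$, and every term of positive order tends to zero.

In the terms of order zero, $\hat V_0(\xi/\sqrt t)\to\hat V_0(0)$. For the plasma and shear eigenvalues, (5.2) and dominated convergence give
$$
\int_0^te^{(t-s)\lambda}\hat f\,ds=e^{t\lambda}\int_0^\infty e^{-i\omega_*s}\hat f(0,s)\,ds+o(1).
$$
At $z=0$, the coefficient of $e^{i\omega t}$ in $Y_3$ is $\frac12(Y_3+\frac i\omega Y_4)(0)$. These facts and Lemma 3.1 identify the limits. Dominated convergence in $\xi$ completes the proof. ∎

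*Proof of Theorem 1.3.* Let $\mathsf W(t)=\sin(ct|\xi|)/(c|\xi|)$. In (i) and (ii), we take $x$ in a region $\vartheta t\le|x|\le(c-\vartheta)t$, where $\vartheta>0$ is fixed. By Lemma 5.2, (5.4) and (B), the short waves and the plasma part of $n$ are negligible there.

(i) By (4.4) and (4.5), the sources contribute
$$
O\big(t^{-d-1}\log t+t^{-d-(d-1)/2}\big)=o(t^{-d})
$$
to the acoustic part of $n$. The data contribute a function of size $O(t^{-d})$, whose gradient is $O(t^{-d-1})$ by Proposition 4.2. Its rescalings are thus locally precompact in the uniform topology.

By Lemma 3.1(c), its Fourier transform at $\xi/t$ converges boundedly to that of $\mathfrak n\,\partial_t\mathsf W(1)-\mathfrak m\cdot\nabla\mathsf W(1)$. In even dimensions, the kernel of $\mathsf W(t)$ inside the cone is a nonzero multiple of $(c^2t^2-|x|^2)^{-(d-1)/2}$. This gives (i).

(ii) Use the cut-off $\zeta$ with $R=\vartheta t/8$. The inner parts are smaller than any power of $t$. The outer data give $O(t^{-r_0})=o(t^{-3d/2})$.

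Consider an outer source with a kernel of order at least two. By (4.4) and (5.5), it gives
$$
O\Big(t^{-d-2}\,t^{1-\frac d2}+\int\frac{\Psi(y,t)^2\,dy}{(\Lambda+|x-y|)^{d+1}}\Big)=O\big(t^{-\frac{3d}2-1}\big).
$$
The last step follows by splitting the integral at $|x-y|=\vartheta t/2$. So, by Lemma 3.1(a) and (c), only
$$
n^\flat=-\operatorname{div}\operatorname{div}\big(\chi\mathsf S\star(1-\zeta)\Pi\big)
$$
remains. We have $n^\flat=O(t^{-3d/2})$ by the proof of (A), and $\nabla n^\flat=O(t^{-3d/2-1})$ by the last estimate. It therefore suffices to find the limit in distributions.

Let $\psi$ be a test function supported in $\vartheta<|x|<c-\vartheta$, and put $\Xi(\cdot,s)=\nabla^2\mathsf W(1-s)\psi$. By the strong Huygens' principle, $\Xi(y,s)=0$ for $|y|+cs<\vartheta$. Uniformly in $y$ and $s\in[0,t]$,
$$
\nabla^2\chi\mathsf S_{t-s}[\psi(\cdot/t)](y)=t^{-1}\big(\Xi(y/t,s/t)+o(1)\big).
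$$
With (5.6), this gives
$$
t^{\frac{3d}2}\int n^\flat(tx,t)\psi\,dx=-t^{\frac d2-1}\int_0^t\!\!\int\Pi(y,s):\Xi(y/t,s/t)\,dy\,ds+o(1).\tag{6.1}
$$
For $cs\le\vartheta t/4$, only $|y|\ge\vartheta t/2$ contributes. There $\Pi=O(|y|^{-2d})$, so this range gives $O(t^{-d/2})$.

For later times we use Lemma 6.1. Up to an error $o(s^{-d/2})$ in $L^1$,
$$
\Pi(y,s)=s^{-d}\sum_{|l|\le2}e^{il\omega s}\pi_l(y/\sqrt s),\qquad \pi_l\in L^1 .
$$
To compute $\pi_0$, note that the plasma parts of $J_1$ and $J_2$ are $\pm w/(Z_1-Z_2)$ to leading order. They contribute $w\otimes w/\omega^2$ to $\sum J_i\otimes J_i/\bar\rho_i$. This has the same mean over one period as $E\otimes E$, so the two cancel in $\pi_0$. Thus
$$
\mathbb A:=-\int\pi_0\,dy=\sum_i\frac1{\bar\rho_i}\int v_i\otimes v_i\,dy+\|\mathcal E\|_{L^2}^2\,I .
$$
By the Riemann–Lebesgue lemma, the terms with $l\ne0$ disappear from (6.1). Its limit is therefore
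$$
\int_0^1s^{-d/2}\,\mathbb A:\Xi(0,s)\,ds=\int\psi\,\mathbb A:\nabla^2\varphi\,dx .
$$
In the last step we used that the kernel of $\mathsf W(t)$ in odd dimensions is $(-\frac1{2\pi r}\partial_r)^{(d-3)/2}$ applied to $\delta_0(t-r/c)/(4\pi c^2r)$, where $\delta_0$ is the Dirac measure.

Here $\mathbf v_2=-\mathbf v_1$. Averaging $\mathcal P\mathbf v_1\otimes\mathcal P\mathbf v_1$ over the sphere shows that each $\int v_i\otimes v_i$ is a positive multiple of
$$
|\mathbf v_1|^2I+(d^2-2)\,\mathbf v_1\otimes\mathbf v_1 .
$$
So if $\mathbf v_1\ne0$, then $\mathbb A$ is positive definite and not a multiple of $I$. Let $e=x/r$. Up to nonzero constants, the leading terms of $\mathbb A:\nabla^2\varphi$ are
$$
(e\cdot\mathbb Ae)(c-r)^{-d-\frac12}\quad(r\to c),\qquad (d\,e\cdot\mathbb Ae-\operatorname{tr}\mathbb A)\,r^{-d}\quad(r\to0).
$$
This proves (ii).

(iii) If $(\mathfrak n,\mathfrak m)\neq0$, Lemma 6.1 gives $\|n\|_{L^2}^2\ge\theta t^{-d/2}$ for large $t$. By (5.4),
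$$
\int_{a\ge C\Lambda}n^2\,dx\lesssim\big(C^{-d}+o(1)\big)\,t^{-d/2}.
$$
So for large $C$, half of $\|n\|_{L^2}^2$ lies in the shell $a\le C\Lambda$. This shell has volume $O(t^{d-1/2})$, which gives the first claim.

For $|x|\le\Lambda$, the acoustic part of $m$ is $O(t^{-d})$. Hence $t^{d/2}m(\sqrt t\,x,t)\to v_1+v_2$ in $L^2(|x|\le1)$. The limit is real analytic, and it is not identically zero if $\mathfrak m\ne0$. This gives the second claim. ∎

## 7. Appendix

**Lemma 7.1.** *For fixed $t$, put*
$$
\Upsilon(r)=r^{d-1}\sup_{|y|=r}|F|_k(y,t),\qquad I_p=\int(\Lambda+|x-y|)^{-p}|F|_k\,dy .
$$

*(a) If $p\ge d$, then $\displaystyle I_p\lesssim\Lambda^{d-p}(\Lambda+|x|)^{1-d}\int_0^\infty\frac{\Upsilon(r)\,dr}{\Lambda+|r-|x||}$.*

*(b) If $p\ge d$, then $I_p\lesssim\Lambda^{d-1-p}(\Lambda+|x|)^{1-d}\|F\|_{k+d+2,1}$. For $p=d-1$, this holds with an extra factor $\log(2+t)$.*

*Proof.* For $|y|=r$, we have $|x-y|\sim|r-|x||+\sqrt{r|x|}\,\angle(x,y)$. Hence the mean of $(\Lambda+|x-y|)^{-p}$ over $|y|=r$ is at most $C(\Lambda+|x|)^{1-d}$ times
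$$
(\Lambda+|r-|x||)^{d-1-p}\quad(p\ge d),\qquad \log\Big(2+\frac{|x|}{|r-|x||}\Big)\quad(p=d-1).
$$
This gives (a).

Let $A=\|F\|_{k+d+2,1}$. Sobolev's inequality on the sphere gives $\int\Upsilon\,dr\lesssim A$, and hence (b) for $p\ge d$. Integrating also in the radius and using $x\cdot\nabla\in\Lambda\mathcal D_2$, we get $r\Upsilon(r)\lesssim\Lambda A$.

For $p=d-1$, use the first of these bounds where $|r-|x||\ge|x|/(2\Lambda)$, and the second elsewhere. Both regions give $CA\log(2+t)$. ∎

**Lemma 7.2.** *For $R\ge0$,*
$$
\int_{|y|^2+c^2t^2\ge R^2}\big(\Psi^2+\Lambda DH\big)\,dy\lesssim(1+t+R)^{-d/2}.
$$

*Proof.* If $R\ge4c(1+t)$, then $|y|\ge R/2$ and $\Psi\lesssim|y|^{-d}$ on the domain. The integral is then $O(\Lambda R^{-d})$, which suffices.

Otherwise we integrate over $\mathbb R^d$. Since $|y|^{d-1}\Psi^2\lesssim(\Lambda+\min\{|y|,||y|-ct|\})^{-d-1}$, we have $\int\Psi^2\lesssim\Lambda^{-d}$. Splitting at $|y|=ct/2$ and $|y|=2c(1+t)$ gives
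$$
\int DH\,dy\lesssim(1+t)^{-d}\log(2+t)+(1+t)^{-\frac{3d+1}4}\lesssim\Lambda^{-d-1}.\qquad∎
$$

**Lemma 7.3.** *Let $\|v\|_{X,s}=\sum_{|\alpha|\le s}\|X^\alpha v\|_{L^2}$. If $|\alpha|+|\beta|\le s$, then*
$$
\|X^\alpha v\,X^\beta v'\|_{L^2}\lesssim\|v\|_{L^\infty}\|v'\|_{X,s}+\|v'\|_{L^\infty}\|v\|_{X,s}.
$$
*Consequently, the usual Moser composition and commutator estimates hold with $X$ in place of $\partial$.*

*Proof.* The fields $X$ have bounded divergence. Integrating $\int|Xv|^p$ by parts therefore gives
$$
\|Xv\|_{L^p}^2\lesssim\|v\|_{L^{p_1}}\big(\|XXv\|_{L^{p_2}}+\|Xv\|_{L^{p_2}}\big),\qquad \frac2p=\frac1{p_1}+\frac1{p_2},\quad p\ge2.
$$
So $A_j=\sum_{|\alpha|\le j}\|X^\alpha v\|_{L^{2s/j}}$ satisfies $A_j^2\lesssim A_{j-1}A_{j+1}$. Hence $A_j\lesssim A_0^{1-j/s}A_s^{j/s}$, and Hölder's inequality completes the proof. ∎
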